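\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ml}{\mathcal{M}^{\shortparallel}}
\newcommand{\Mt}{\mathcal{M}^{\perp}}
\newcommand{\Dl}{\mathcal{D}^{\shortparallel}}
\newcommand{\Wl}{\mathcal{W}^{\shortparallel}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The minimal number of weighted Radon transforms]{The minimal number of weighted Radon transforms that determine a vector or tensor field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector field in $\R^d$ is known to be recoverable from $d$ unweighted and linearly weighted Radon transforms, all longitudinal or all transversal. We show that a single transform of either type is enough, for an open and dense set of weights in each H\"older class $C^\alpha$. If $\alpha<1$, two longitudinal transforms already give the best Sobolev stability exponent that any number of them can give. We find the optimal exponent for every number of transforms and every non-integer $\alpha$. For infinitely smooth weights and Schwartz fields, $d$ transforms are necessary.

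The method applies to symmetric $m$-tensor fields, where the known reconstructions use $\binom{m+d-1}{m}$ transforms. Again one transform determines the field, and exactly $m+1$ longitudinal transforms are needed for optimal stability.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the number of scalar Radon transforms needed to reconstruct a vector or tensor field. Prince \cite{Prince} recovered a vector field in $\R^3$ from three inner product measurements on each plane. In applications, however, often only the longitudinal or only the transversal component of the field can be measured. Motivated by magnetoacoustoelectric tomography (MAET), Kunyansky, McDugald and Shearer \cite[Theorems 2 and 3]{KMS} showed that linear weights compensate for the missing component. They reconstruct a Schwartz vector field in $\R^d$ from $d-1$ longitudinal transforms and one weighted longitudinal transform, or from the transversal transform and $d-1$ weighted transversal transforms.

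Svetov and Polyakova \cite{SP23,SP24,SP26} obtained further inversion formulas for vector and tensor fields in $\R^3$. Abhishek, Mishra and Thakkar \cite{AMT} extended both theorems of \cite{KMS} to symmetric $m$-tensor fields in $\R^d$. Stability and range of the unweighted transforms were studied in \cite{MT}. To our knowledge, all these reconstructions of a whole field use at least as many scalar transforms as the field has components, namely
\[
N=\binom{m+d-1}{m}\qquad(N=d\text{ for vector fields}).
\]

We prove that this count is necessary if the weights are infinitely smooth functions of the normal to the hyperplane. For generic weights of finite smoothness, one transform suffices. Moreover, for a generic $C^\alpha$ frame with $\alpha<1$, one may discard $d-2$ of the $d-1$ unweighted transforms in \cite[Theorem 3]{KMS} with no loss in the stability exponent. Our estimates are matched by lower bounds valid for arbitrary polynomial weights.

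The idea is to view the data as the restriction of a polynomial in the parameters of the weight to the graph of these parameters. A generic H\"older graph is so irregular that the restriction determines the polynomial. Our main tool is a quantitative form of this fact, a Bernstein inequality on rough graphs (Lemma~\ref{L:bern}).

Section~\ref{S:form} contains the definitions and the statements. We derive the reconstruction formulas in Section~\ref{S:rec}, the stability estimates in Section~\ref{S:stab}, and the lower bounds in Section~\ref{S:low}. Section~\ref{S:MAET} returns to MAET. The genericity statement, Theorem~\ref{T:generic}, is proved in the Appendix.

\section{Formulation of the main results}\label{S:form}

\subsection{Definitions and a technical result}

Let $d\ge2$ and $m\ge1$. We write a symmetric $m$-tensor field as a function $F(x;t)$ that is a homogeneous polynomial of degree $m$ in $t\in\R^d$. For a vector field, $F(x;t)=F(x)\cdot t$. Fields may be complex valued, and $\|F\|$ is the $L^2(\R^d)$ norm. As in \cite{KMS}, $\Pi(\omega,p)$ is the hyperplane $\omega\cdot x=p$, $\mathcal R$ is the scalar Radon transform, and $\mathfrak RF$ is the componentwise Radon transform.

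We only use normals from a cap slightly larger than a hemisphere,
\[
U=\{\omega\in\mathbb S^{d-1}:\omega\cdot e_d>-\tau\},
\]
where $\tau\in(0,1)$ is fixed and may be arbitrarily small. Introduce stereographic coordinates $y\in\R^{d-1}$ and an orthonormal frame of $\omega^\perp$ by
\[
\omega(y)=\frac{(2y,1-|y|^2)}{1+|y|^2},\qquad
\omega_j=\frac{1+|y|^2}{2}\frac{\partial\omega}{\partial y_j},\quad j=1,\dots,d-1.
\]
The cap corresponds to a ball $Y$, and the hemisphere to the unit ball $Y_0\Subset Y$.

By a \emph{weighted transform} we mean an operator
\begin{equation}\label{E:general}
[\mathcal R_{\rho,v}F](\omega,p)=\int_{\Pi(\omega,p)}\rho(\omega,x)F(x;v(\omega))\,dA_\Pi(x),\qquad(\omega,p)\in U\times\R.
\end{equation}
Here $\rho$ is a real polynomial in $x$ of bounded degree. Its coefficients and the real vector $v$ are bounded measurable functions of $\omega$. The transform is \emph{longitudinal} if $0\ne v\perp\omega$, and \emph{transversal} if $v=\omega$. It is of class $C^\alpha$ or $C^\infty$ if $v$ and the coefficients of $\rho$ are. For $m=1$, the transforms $\mathcal D^\perp$, $\Dl_j$, $\mathcal W_j^\perp$, $\Wl_j$ of \cite{KMS} correspond to
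\[
(\rho,v)=(1,\omega),\quad(1,\omega_j),\quad(\omega_j\cdot x,\omega),\quad(\omega_j\cdot x,\omega_j).
\]

We study three data sets. Let $v=\sum_jz_j(y)\omega_j$, where $z\ne0$ on $\overline Y$, and put
\begin{align}
\mathcal L_kF&=\int_\Pi(v\cdot x)^kF(x;v)\,dA_\Pi,\qquad k=0,\dots,m,\label{E:L}\\
\Ml F&=\mathcal L_mF+\sum_{k<m}a_k(y)\mathcal L_kF,\label{E:Ml}\\
\Mt F&=\sum_{|\gamma|\le m}b_\gamma(y)\mathcal T_\gamma F,\qquad
\mathcal T_\gamma F=\int_\Pi\prod_{j=1}^{d-1}(\omega_j\cdot x)^{\gamma_j}F(x;\omega)\,dA_\Pi.\label{E:Mt}
\end{align}
Each of $\Ml$ and $\Mt$ is a single transform of the form \eqref{E:general}. For $m=1$ their weights are affine in $x$, and $|v|^{-1}\mathcal L_0$, $|v|^{-2}\mathcal L_1$ are exactly the transforms $\Dl_1$, $\Wl_1$ of \cite{KMS} for a frame with first vector $v/|v|$. We call the function
\[
u=z,\qquad u=(a_0,\dots,a_{m-1},z),\qquad u=(b_\gamma)_{|\gamma|\le m}
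\]
the \emph{control} of the data set \eqref{E:L}, \eqref{E:Ml}, \eqref{E:Mt}, respectively. It takes values in some $\R^q$.

Let $\hat g(y,r)=\int e^{-irp}g(y,p)\,dp$. We measure the data in the norms
\[
\|g\|_{s,Y}^2=\int_Y\int_\R(1+r^2)^s|\hat g(y,r)|^2\,dr\,dy,
\]
which contain no angular derivatives. Let $B$ be the unit ball in $\R^d$. A family of $n$ weighted transforms is \emph{$s$-stable} if
\[
\|F\|\le C\sum_{i=1}^n\|\mathcal R_{\rho_i,v_i}F\|_{s,Y}\qquad\text{for all }F\in C_c^\infty(B).
\]
For comparison, the Fourier slice theorem \cite{Natt} gives
\begin{equation}\label{E:slice}
\|F\|\le C\|\mathfrak RF\|_{(d-1)/2,Y_0}.
\end{equation}

Throughout, $\alpha>0$ is not an integer, and
\[
\ell=\lfloor\alpha\rfloor,\qquad\kappa=\max(1,\alpha),\qquad s_0=\frac{d-1}{2}+m.
\]
The Banach space $C^\alpha(\R^{d-1};\R^q)$ consists of functions with bounded derivatives up to order $\ell$, those of order $\ell$ being uniformly H\"older with exponent $\alpha-\ell$. We call $u\in C^\alpha(\R^{d-1};\R^q)$ \emph{$\alpha$-rough} if there is $c>0$ such that
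\begin{equation}\label{E:rough}
\sup_{|y-y_0|\le\delta}|e\cdot u(y)-P(y)|\ge c\delta^\alpha
\end{equation}
for all $y_0$, all $\delta\in(0,1]$, all unit vectors $e\in\R^q$, and all polynomials $P$ of degree at most $\ell$. Only the values of a control on $Y$ enter the data.

\begin{theorem}\label{T:generic}
The $\alpha$-rough functions form an open and dense subset of $C^\alpha(\R^{d-1};\R^q)$.
\end{theorem}

For paths and $\alpha<1$, condition \eqref{E:rough} is the H\"older roughness of Hairer and Pillai \cite{HP}. Generic irregularity of H\"older functions is well known \cite{Jaffard,CN}, and our proof of Theorem~\ref{T:generic} follows the wavelet method of those papers. It also gives explicit examples.

\subsection{Main theorems}

We begin with reconstruction, in the class of fields used in \cite{KMS}.

\begin{theorem}\label{T:rec}
Suppose the control is $\alpha$-rough for some $\alpha$. Then every Schwartz symmetric $m$-tensor field $F$ is determined by $\Ml F$ alone, by $\Mt F$ alone, and by $(\mathcal L_0F,\dots,\mathcal L_mF)$. In each case, formulas \eqref{E:limit} and \eqref{E:local} below give $\mathfrak RF$ on any open subset of $U\times\R$ from the data on that subset. The field is then found by componentwise Radon inversion.
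\end{theorem}

For $\alpha<1$, the next theorem gives the best stability exponent for every rank, every dimension and every number of transforms of one type.

\begin{theorem}\label{T:stab}
Let $0<\alpha<1$.

(a) If the control is $\alpha$-rough, then the family $\mathcal L_0,\dots,\mathcal L_m$ is $s_0$-stable, and each of $\Ml$ and $\Mt$ alone is $(s_0+\alpha)$-stable. The family of the $N$ transforms $\mathcal T_\gamma$ is $s_0$-stable.

(b) Suppose $n$ weighted transforms, all longitudinal or all transversal, form an $s$-stable family. Then $s\ge s_0$. Suppose in addition that $n\le m$ in the longitudinal case, or $n<N$ in the transversal case. Then $s>s_0$, and $s\ge s_0+\alpha$ if the transforms are of class $C^\alpha$.
\end{theorem}

For vector fields we cover the whole range of $\alpha$.

\begin{theorem}\label{T:table}
Let $m=1$. The least $s$ for which there is an $s$-stable family of $n$ transforms of class $C^\alpha$ and of a given type equals $(d-1)/2$ plus the following number:
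\[
\begin{array}{l|ccc}
&n=1&2\le n<d&n\ge d\\ \hline
\text{longitudinal}&1+\alpha&\max(1,\alpha)&1\\
\text{transversal}&1+\alpha&1+\alpha&1
\end{array}
\]
The last column is attained by the transforms of \cite{KMS}.
\end{theorem}

Finally, finite smoothness of the weights is essential, except for uniqueness under a support assumption.

\begin{theorem}\label{T:smooth}
(a) Any $n<N$ weighted transforms of class $C^\infty$ vanish simultaneously on some nonzero Schwartz field. They are not $s$-stable for any $s$.

(b) For each of $\Ml$ and $\Mt$ there is a real analytic control on $\overline Y$ that makes it injective on compactly supported smooth fields.
\end{theorem}

We do not determine the best exponents when $m\ge2$ and $\alpha>1$, although Section~\ref{S:stab} gives finite ones in that case too.

\section{Properties of rough functions and proof of Theorem \ref{T:rec}}\label{S:rec}

\subsection{Extending the data off the graph of the control}

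Replace $u(y)$ in one of the formulas \eqref{E:L}--\eqref{E:Mt} by a free variable $\zeta\in\R^q$. This gives a polynomial $H(y,p,\zeta)$ in $\zeta$, of degree at most some $D$ independent of $F$. Its coefficients are finite sums of terms
\begin{equation}\label{E:coef}
\phi(y)\,[\mathcal R(x^\mu f)](\omega(y),p),
\end{equation}
where $f$ is a component of $F$ and $\phi$ is a smooth rational function. We write $H[u]$ for the result of substituting $\zeta=u(y)$, so the measured function is $H[u]$. In expressions such as $\partial_yH[u]$, the derivative is taken \emph{before} the substitution.

Let $Q=[-\frac12,\frac12]^{d-1}$ and $S=\ell+d+1$. Given $C_0,c_0,\delta_0>0$, let $\mathcal K$ be the set of functions $w:Q\to\R^q$ with $\|w\|_{C^\alpha(Q)}\le C_0$ that satisfy \eqref{E:rough} with constant $c_0$ on all balls in $Q$ of radius at most $\delta_0$. These conditions are preserved by uniform limits, so $\mathcal K$ is compact in $C(Q)$.

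\begin{lemma}\label{L:cube}
For every $\eps>0$ there is $C$ such that, for all $w\in\mathcal K$ and all $c=(c_\beta)_{|\beta|\le D}\in W^{S,2}(Q)$,
\[
\|c\|_{L^2(Q)}\le C\Big\|\sum_\beta c_\beta w^\beta\Big\|_{L^2(Q)}+\eps\|c\|_{W^{S,2}(Q)}.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs $(w,c)$ with $\|c\|_{L^2}=1$, $\|c\|_{W^{S,2}}\le1/\eps$ and $\sum c_\beta w^\beta\to0$ in $L^2$. The embedding $W^{S,2}(Q)\subset C^{\ell+1}(Q)$ is compact. Passing to a limit, we obtain $w\in\mathcal K$ and a nonzero polynomial $E(y,\zeta)=\sum c_\beta(y)\zeta^\beta$ with $C^{\ell+1}$ coefficients such that $E[w]=0$. We may assume that $E$ is real.

Fix an interior point $y_0$. Let $T$ be the Taylor polynomial of $w$ at $y_0$ of degree $\ell$, and let $e=\nabla_\zeta E(y_0,w(y_0))$. For $|y-y_0|\le\delta$ we have $w-T=O(\delta^\alpha)$, so
\[
0=E[w]=E[T]+e\cdot(w-T)+o(\delta^\alpha).
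\]
The function $E[T]$ is $C^{\ell+1}$, hence within $O(\delta^{\ell+1})$ of a polynomial of degree at most $\ell$. Thus $e\cdot w$ is within $o(\delta^\alpha)$ of such a polynomial, and \eqref{E:rough} forces $e=0$.

We have shown that $E[w]=0$ implies $\nabla_\zeta E[w]=0$. By iteration, all $\zeta$-derivatives of $E$ vanish on the graph of $w$. So $E=0$, a contradiction.
\end{proof}

The step $e=0$ is the argument for uniqueness of the Gubinelli derivative in rough path theory; see \cite{HP,FS}.

\begin{proposition}\label{P:ls}
Let $u$ be $\alpha$-rough. Let $H(y,\zeta)$ be a polynomial in $\zeta$ of degree at most $D$ with coefficients smooth near $y_0$, and fix an integer $K\ge\alpha D$. For small $\delta$, among polynomials of degree at most $K$ in $y$ and $D$ in $\zeta$ there is a unique minimizer $H_\delta$ of $\int_{y_0+\delta Q}|H_\delta[u]-H[u]|^2dy$, and
\begin{equation}\label{E:limit}
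H(y_0,\zeta)=\lim_{\delta\to0}H_\delta(y_0,\zeta),\qquad\zeta\in\R^q.
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be the Taylor polynomial of $u$ at $y_0$ of degree $\ell$, and write $y=y_0+\delta t$. The functions $w(t)=\delta^{-\alpha}(u-T)(y)$ belong to one set $\mathcal K$. For a polynomial $E$ of the stated degrees,
\[
E[u](y)=\sum_\beta c_\beta(t)w(t)^\beta,\qquad c_\beta(t)=\frac{\delta^{\alpha|\beta|}}{\beta!}\partial_\zeta^\beta E[T](y).
\]
The $c_\beta$ are polynomials of bounded degree, on which all norms are equivalent. Lemma~\ref{L:cube} with a small $\eps$ therefore gives
\[
\sup_Q|c|\le C\Big(\delta^{1-d}\int_{y_0+\delta Q}|E[u]|^2dy\Big)^{1/2}.
\]
In particular, $E\mapsto E[u]$ is injective and the minimizer is unique.

Let $H^*$ be the Taylor polynomial of $H$ in $y$ at $y_0$ of degree $K$, and take $E=H_\delta-H^*$. By minimality, the right hand side is $O(\delta^{K+1})$. Setting $t=0$ gives $\partial_\zeta^\beta E(y_0,u(y_0))=O(\delta^{K+1-\alpha D})$ for all $\beta$, which proves \eqref{E:limit}.
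\end{proof}

Note that $H_\delta$ depends linearly on the data $H[u]$. It is found by inverting a Gram matrix of fixed size that does not depend on the field.

\subsection{Reconstructing the whole field}

Now treat $z$ as a free variable, with $v=\sum z_j\omega_j$, and define
\[
\Phi_{j,k}(y,z,p)=\int_{\Pi(\omega,p)}(v\cdot x)^kF(x;\omega^j,v^{m-j})\,dA_\Pi(x).
\]
Here the symmetric multilinear form of $F$ is evaluated on $j$ copies of $\omega$ and $m-j$ copies of $v$. Thus
\[
\mathcal L_kF=\Phi_{0,k}[z],\qquad\Phi_{m,k}=\sum_{|\gamma|=k}\frac{k!}{\gamma!}z^\gamma\mathcal T_\gamma F.
\]
As is customary for momentum ray transforms \cite{KMSS}, we differentiate with respect to the direction.

\begin{proposition}\label{P:local}
For Schwartz fields and $z\ne0$,
\begin{equation}\label{E:local}
\mathfrak RF=\sum_{k=0}^mP_k\Phi_{0,k}=\sum_{|\gamma|\le m}P'_\gamma\mathcal T_\gamma F.
\end{equation}
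Here $P_k$ and $P'_\gamma$ are tensor valued differential operators of order at most $m$, in $(y,z,p)$ and in $(y,p)$ respectively. Their coefficients are smooth, and polynomial in $p$.
\end{proposition}

\begin{proof}
Let $X$ be the generator of the geodesic flow of the sphere, so that $X\omega=v$ and $Xv=-|v|^2\omega$. It is a vector field in $(y,z)$ with smooth coefficients; $Xy$ is linear and $Xz$ is quadratic in $z$. Write $\Phi_{j,k}$ as an integral over $\R^d$ against $\delta(p-\omega\cdot x)$. The product rule gives
\begin{equation}\label{E:recursion}
X\Phi_{j,k}=-\partial_p\Phi_{j,k+1}-k|z|^2p\,\Phi_{j,k-1}+j\Phi_{j-1,k}-(m-j)|z|^2\Phi_{j+1,k},
\end{equation}
where terms with a zero factor are omitted. The components of $\mathfrak RF$ in the frame $(\omega,\omega_1,\dots,\omega_{d-1})$ are
\begin{equation}\label{E:comp}
\frac{1}{(m-j)!}\,\partial_z^\beta\Phi_{j,0},\qquad|\beta|=m-j,\quad 0\le j\le m.
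\end{equation}

Solve \eqref{E:recursion} for $\Phi_{j+1,k}$. By induction on $j$, each $\Phi_{j,k}$ with $j+k\le m$ is obtained from $\Phi_{0,0},\dots,\Phi_{0,m}$ by operators of order at most $j$. With \eqref{E:comp}, this defines the $P_k$.

Next solve \eqref{E:recursion} for $\Phi_{j-1,k}$. By downward induction, each $\Phi_{j,k}$ with $k\le j$ is a polynomial in $z$ whose coefficients are obtained from the $\mathcal T_\gamma F$ by operators in $(y,p)$ of order at most $m-j$. With \eqref{E:comp}, this defines the $P'_\gamma$.
\end{proof}

For vector fields the first formula in \eqref{E:local} reads
\begin{equation}\label{E:vector}
\mathfrak RF=\sum_{j=1}^{d-1}\omega_j\,\partial_{z_j}\Phi_{0,0}-\frac{\omega}{|z|^2}\big(X\Phi_{0,0}+\partial_p\Phi_{0,1}\big).
\end{equation}

To prove Theorem~\ref{T:rec}, apply Proposition~\ref{P:ls} for each fixed $p$. The data \eqref{E:L} yield the polynomials $\Phi_{0,k}$. The data \eqref{E:Ml} yield a polynomial $H$ with
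\begin{equation}\label{E:fromH}
\Phi_{0,k}=\partial_{a_k}H\quad(k<m),\qquad\Phi_{0,m}=H-\sum_{k<m}a_k\partial_{a_k}H.
\end{equation}
The data \eqref{E:Mt} yield a polynomial $H$ with $\mathcal T_\gamma F=\partial_{b_\gamma}H$. In each case \eqref{E:local} gives $\mathfrak RF$, and all steps are local in $(y,p)$. Every hyperplane has a normal in $U$, so $F$ is determined. \qed

\section{A Bernstein inequality and proof of the stability estimates}\label{S:stab}

\subsection{Derivatives on a rough graph}

\begin{lemma}\label{L:bern}
Let $u$ be $\alpha$-rough and $\lambda\ge1$. Let $H(y,\zeta)$ be a polynomial in $\zeta$ of degree at most $D$. Suppose its coefficients belong to $L^2(\R^{d-1})$ and have Fourier transforms supported in the ball of radius $\lambda$ centered at $0$. Then
\begin{equation}\label{E:bern}
\|\partial_y^\gamma\partial_\zeta^\beta H[u]\|_{L^2}\le C\lambda^{t}\|H[u]\|_{L^2},\qquad t=\alpha|\beta|+\kappa|\gamma|,
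\end{equation}
with $C$ independent of $H$ and $\lambda$. If $|\beta|=D$, one may take $t=\alpha|\beta|+|\gamma|$.
\end{lemma}

\begin{proof}
Choose a real Schwartz function $\phi$ whose Fourier transform is supported in the unit ball and equals $1$ near $0$. Let $u_\lambda$ be the convolution of $u$ with $\lambda^{d-1}\phi(\lambda\,\cdot)$. Taylor's formula and the vanishing moments of $\phi$ give
\[
|u-u_\lambda|\le C\lambda^{-\alpha},\qquad|\nabla u_\lambda|\le C\lambda^{\kappa-\alpha},\qquad|\nabla^{\ell+1}u_\lambda|\le C\lambda^{\ell+1-\alpha}.
\]
Put $w(y)=\lambda^\alpha(u-u_\lambda)(y/\lambda)$. The supremum of $|w|$ and the H\"older seminorm of $\nabla^\ell w$ are bounded uniformly in $\lambda$, hence so is $\|w\|_{C^\alpha}$. The function $\lambda^\alpha u(y/\lambda)$ satisfies \eqref{E:rough} with the same constant as $u$. On a ball of radius $\delta$, the function $\lambda^\alpha u_\lambda(y/\lambda)$ is within $C\delta^{\ell+1}$ of a polynomial of degree at most $\ell$. Therefore the restrictions of $w$ to all translates of $Q$ belong to one set $\mathcal K$, independent of $\lambda$.

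Expanding in $\zeta$, we have
\[
H[u](y/\lambda)=\sum_\beta c_\beta(y)w(y)^\beta,\qquad c_\beta(y)=\frac{\lambda^{-\alpha|\beta|}}{\beta!}\partial_\zeta^\beta H[u_\lambda](y/\lambda).
\]
Each $c_\beta$ is in $L^2$ and has spectrum in the ball of radius $D+1$, so $\|c\|_{W^{S,2}}\le C\|c\|_{L^2}$. Square the inequality of Lemma~\ref{L:cube}, sum over a tiling by unit cubes, and absorb the last term by taking $\eps$ small. This gives $\|c\|_{L^2}\le C\|\sum c_\beta w^\beta\|_{L^2}$. The reverse inequality holds because $w$ is bounded. Hence, uniformly in $H$ and $\lambda$,
\begin{equation}\label{E:equiv}
\|H[u]\|_{L^2}\asymp\mathcal N(H)\equiv\sum_\beta\lambda^{-\alpha|\beta|}\|\partial_\zeta^\beta H[u_\lambda]\|_{L^2}.
\end{equation}

Clearly $\mathcal N(\partial_{\zeta_i}H)\le\lambda^\alpha\mathcal N(H)$. For $E=\partial_\zeta^\beta H$, the chain rule gives
\[
\partial_{y_j}E[u_\lambda]=\partial_{y_j}\big(E[u_\lambda]\big)-\partial_{y_j}u_\lambda\cdot\nabla_\zeta E[u_\lambda].
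\]
The function $E[u_\lambda]$ has spectrum in the ball of radius $(D+1)\lambda$. Thus
\[
\mathcal N(\partial_{y_j}H)\le C(\lambda+\lambda^{\kappa-\alpha}\lambda^\alpha)\mathcal N(H)\le C\lambda^\kappa\mathcal N(H).
\]
Derivatives of $H$ satisfy the same hypotheses as $H$, so iteration and \eqref{E:equiv} prove \eqref{E:bern}. If $|\beta|=D$, then $\partial_\zeta^\beta H$ is independent of $\zeta$ and has spectrum in the ball of radius $\lambda$. Each of its $y$-derivatives then costs only a factor $\lambda$.
\end{proof}

\begin{proposition}\label{P:transfer}
Let $u$ be $\alpha$-rough, and let $H(y,p,\zeta)$ be a polynomial in $\zeta$ of degree at most $D$ whose coefficients are sums of terms \eqref{E:coef}. Let $t$ be as in Lemma~\ref{L:bern}. For all $s\in\R$ and $\eps>0$ there is $C$ such that
\[
\|\partial_y^\gamma\partial_\zeta^\beta H[u]\|_{s,Y_0}\le C\|H[u]\|_{s+t,Y}+\eps\|F\|,\qquad F\in C_c^\infty(B).
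\]
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty(Y)$ equal to $1$ near $\overline{Y_0}$. Fix $r$, and let $h(y)$ be a coefficient of $\chi(y)\hat H(y,r,\zeta)$. Its Fourier transform at $\eta\in\R^{d-1}$ is a sum of terms
\[
\int_Bx^\mu f(x)\int e^{-i(\eta\cdot y+r\omega(y)\cdot x)}\chi(y)\phi(y)\,dy\,dx.
\]
The differential of $\omega(y)$ has norm at most $2$. So for $|\eta|\ge4(1+|r|)$, the $y$-gradient of the phase has length at least $|\eta|/2$, and all derivatives of the phase are $O(|\eta|)$. Integration by parts bounds each term by $C_M|\eta|^{-M}\|F\|$, for every $M$.

Let $\lambda=\Lambda(1+|r|)$ with $\Lambda\ge4$, and split each $h$ into the frequencies $|\eta|\le\lambda$ and $|\eta|>\lambda$. The second part is $O(\lambda^{-M}\|F\|)$ in every Sobolev norm. Lemma~\ref{L:bern} applies to the first part. Since $u$ is bounded, we obtain
\[
\|\partial_y^\gamma\partial_\zeta^\beta\hat H[u](\cdot,r)\|_{L^2(Y_0)}\le C\lambda^t\|\hat H[u](\cdot,r)\|_{L^2(Y)}+C_M\lambda^{-M}\|F\|,
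\]
with constants independent of $r$ and $\Lambda$. Square and integrate against $(1+r^2)^sdr$. It remains to fix $M>|s|+1$ and then take $\Lambda$ large.
\end{proof}

\subsection{Proof of Theorem \ref{T:stab}(a)}\label{S:upper}

For now $\alpha$ is arbitrary. All functions of $p$ below are supported in $[-1,1]$, so multiplication by a polynomial in $p$ is bounded in our norms. Substitute $z=z(y)$ in \eqref{E:local}. Since $|z(y)|$ is bounded above and below on $Y_0$, \eqref{E:slice} gives
\begin{equation}\label{E:start}
\|F\|\le C\sum_{k=0}^m\ \sum_{|\gamma|+|\beta|+i\le m}\|\partial_y^\gamma\partial_z^\beta\Phi_{0,k}[z]\|_{(d-1)/2+i,Y_0}.
\end{equation}
Apply Proposition~\ref{P:transfer} with $H=\Phi_{0,k}$, and absorb $\eps\|F\|$. Since $i+\alpha|\beta|+\kappa|\gamma|\le m\kappa$, the family $\mathcal L_0,\dots,\mathcal L_m$ is $(\frac{d-1}2+m\kappa)$-stable.

For $\Ml$, first insert \eqref{E:fromH} into \eqref{E:start}. This adds at most one $\zeta$-derivative, so $\Ml$ is $(\frac{d-1}2+m\kappa+\alpha)$-stable.

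For $\Mt$, use the second formula in \eqref{E:local} and $\mathcal T_\gamma F=\partial_{b_\gamma}H$. Here $|\beta|=D=1$, so $\Mt$ is $(s_0+\alpha)$-stable. The same argument with $H=\mathcal T_\gamma F$ and $|\beta|=D=0$ shows that the family $(\mathcal T_\gamma)$ is $s_0$-stable.

If $\alpha<1$, then $\kappa=1$, and these are the assertions of Theorem~\ref{T:stab}(a). \qed

\subsection{The upper bounds in Theorem \ref{T:table}}

Let $m=1$. Section~\ref{S:upper} gives the transversal row of the table and the middle entry of the longitudinal row. It remains to treat $n=d$ and $n=1$ longitudinal transforms. Below, $C_1,\dots,C_4$ depend only on $d$ and $\tau$.

Put $\mathcal E(F)=\sum_j\|\Dl_jF\|_{s_0,Y_0}$. By the Fourier slice theorem, $\sum_j|\widehat{\Dl_jF}|^2$ is the squared length of the projection of $\hat F(r\omega)$ onto $\omega^\perp$. This is invariant under $(\omega,r)\mapsto(-\omega,-r)$, so replacing $Y_0$ by $Y$ gives an equivalent quantity. Plancherel's theorem, with the bound $|\hat F|\le C\|F\|$ for $|r|\le1$, gives
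\[
\|\operatorname{curl}F\|\le C_1\mathcal E(F),\qquad\mathcal E(F)\le C_1(\|\operatorname{curl}F\|+\|F\|),
\]
where $\operatorname{curl}F=(\partial_iF_j-\partial_jF_i)_{i,j}$. By the product rule,
\begin{equation}\label{E:mult}
\mathcal E(x_iF)\le C_2(\mathcal E(F)+\|F\|),\qquad i=1,\dots,d.
\end{equation}

In \eqref{E:vector} we have $\Phi_{0,0}=\sum z_j\Dl_jF$. So $|z|^{-2}X\Phi_{0,0}$ is a combination of the $\Dl_jF$ and their first $y$-derivatives, with coefficients bounded independently of $z$. Proposition~\ref{P:transfer} with $D=0$ and \eqref{E:slice} give
\begin{equation}\label{E:full}
\|F\|\le C_3\mathcal E(F)+C\|\mathcal L_1F\|_{s_0,Y_0}.
\end{equation}
No roughness is used here. Taking $v=\omega_1$ shows that $\Dl_1,\dots,\Dl_{d-1},\Wl_1$ is an $s_0$-stable family.

For the polynomial $H$ associated with $\Ml$ we have
\[
\partial_{z_j}H=a_0\Dl_jF+\int_\Pi\big((\omega_j\cdot x)v+(v\cdot x)\omega_j\big)\cdot F\,dA_\Pi.
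\]
Suppose $|z|\le\theta|a_0|$ on $\overline Y$. Dividing by $a_0$ and using \eqref{E:mult}, we get
\[
\mathcal E(F)\le C\sum_j\|\partial_{z_j}H[u]\|_{s_0,Y_0}+C_4\theta(\mathcal E(F)+\|F\|).
\]
Fix $\theta$ with $C_4\theta(1+C_3)\le1/2$. By Theorem~\ref{T:generic}, there are $\alpha$-rough controls with $0<|z|\le\theta|a_0|$. For these, the last inequality, \eqref{E:full} and \eqref{E:fromH} yield
\[
\|F\|\le C\sum_{|\beta|\le1}\|\partial_\zeta^\beta H[u]\|_{s_0,Y_0}.
\]
By Proposition~\ref{P:transfer}, $\Ml$ is $(s_0+\alpha)$-stable. \qed

\section{Wave packets and proof of the lower bounds}\label{S:low}

\subsection{The test fields}

Consider $n$ transforms $\mathcal R_{\rho_i,v_i}$. Let $U'=U\setminus(-\overline U)$, and choose $\omega^0\in U'$. Use Cartesian coordinates $x=(x',x'')\in\R^{d-1}\times\R$ in which $\omega^0=(0,1)$, and write $\nabla=(\nabla',\partial'')$.

Given $N$ functions $G=(G_\gamma)_{|\gamma|\le m}$ in $C_c^\infty(B)$, define a field $F$ and an $n\times N$ matrix $\sigma(\omega,x)$ as follows. In the longitudinal case,
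\begin{equation}\label{E:potl}
\begin{aligned}
F(x;t)&=\sum_\gamma(t')^\gamma(-t\cdot\nabla)^{m-|\gamma|}G_\gamma,\\
\sigma_{i\gamma}&=(v_i')^\gamma(v_i\cdot\nabla)^{m-|\gamma|}\rho_i.
\end{aligned}
\end{equation}
In the transversal case,
\begin{equation}\label{E:pott}
\begin{aligned}
F(x;t)&=\sum_\gamma(t'')^{m-|\gamma|}(t'\partial''-t''\nabla')^\gamma G_\gamma,\\
\sigma_{i\gamma}&=(\omega'')^{m-|\gamma|}(\omega''\nabla'-\omega'\partial'')^\gamma\rho_i.
\end{aligned}
\end{equation}
For $t=v_i$, all these derivatives are tangent to $\Pi(\omega,p)$. Integrating by parts, we see that in both cases the vector of data is
\[
g(\omega,p)=\int_{\Pi(\omega,p)}\sigma(\omega,x)G(x)\,dA_\Pi(x).
\]

Take $G=e^{i\lambda x''}A(x)$ with $\lambda\to\infty$, where $A$ stays in a bounded subset of a finite dimensional subspace of $C_c^\infty(B)$. Let $A^\sharp$ denote the component $A_0$ in the longitudinal case, and $(A_\gamma)_{|\gamma|=m}$ in the transversal case. The terms of order $\lambda^m$ in \eqref{E:potl} and \eqref{E:pott} show that
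\begin{equation}\label{E:size}
\|F\|\ge c\lambda^m\|A^\sharp\|-C\lambda^{m-1}.
\end{equation}

With $\eta=r\omega-\lambda\omega^0$ we have, for every $M$,
\begin{equation}\label{E:ghat}
\hat g(\omega,r)=\int e^{-i\eta\cdot x}\sigma(\omega,x)A(x)\,dx=O\big((1+|\eta|)^{-M}\big).
\end{equation}
Where $|\eta|>\sqrt\lambda$, we have $\lambda+|r|\le3(1+|\eta|)^2$. So this region contributes $o(1)$ to every norm $\|g\|_{s,Y}$. Where $|\eta|\le\sqrt\lambda$, we have $r>0$ for large $\lambda$, because $-\omega^0\notin\overline U$. There $r\asymp\lambda$, $dy\,dr\asymp\lambda^{1-d}d\eta$, and $|\omega-\omega^0|\le C|\eta|/\lambda$. Hence $s$-stability implies
\begin{equation}\label{E:test}
\|F\|\le C\lambda^{s-(d-1)/2}J_\lambda+o(1),\qquad J_\lambda^2\equiv\int_{|\eta|\le\sqrt\lambda}|\hat g|^2d\eta.
\end{equation}
The same conclusion holds if we simply take $F=G$ and let $\sigma$ be the matrix of the weights in \eqref{E:general}.

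\subsection{Proof of Theorem \ref{T:stab}(b)}

By \eqref{E:ghat}, $J_\lambda=O(1)$. Choosing $A^\sharp\ne0$ in \eqref{E:size} and \eqref{E:test} gives $s\ge s_0$. To go further we need a special amplitude.

\begin{lemma}\label{L:frozen}
Let $n\le m$ in the longitudinal case, and $n<N$ in the transversal case. Then there is $A\in C_c^\infty(B)$ with $\sigma(\omega^0,x)A(x)=0$ and $A^\sharp\ne0$.
\end{lemma}

\begin{proof}
It suffices to find a solution over the field $\R(x)$ of rational functions. We can then clear denominators and multiply by a cut-off function. Evaluate all weights at $\omega^0$.

In the transversal case we need an operator $\sum A_\gamma(x)(\nabla')^\gamma$ of order exactly $m$ that annihilates $\rho_1,\dots,\rho_n$. Since $n<N$, there is a nonzero such operator of order at most $m$. Compose it on the left with a suitable power of $\partial/\partial x_1$.

In the longitudinal case, suppose every solution has $A_0=0$. Then $A_0$ is a linear combination of the equations. So there are $c_i\in\R(x)$ with
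\begin{equation}\label{E:dual}
\sum_ic_i\,(v_i')^\gamma(v_i\cdot\nabla)^{m-|\gamma|}\rho_i=
\begin{cases}1,&\gamma=0,\\0,&1\le|\gamma|\le m.\end{cases}
\end{equation}
After rescaling $v_i$ and $\rho_i$, we may assume that parallel vectors $v_i$ are equal. Let $l$ be the number of distinct vectors. For $j\ge l$ their tuples $((v')^\gamma)_{|\gamma|=j}$ are linearly independent, because a product of $j$ linear forms can vanish at all of these vectors except a prescribed one. So for each group $I$ of indices with a common vector $v$, \eqref{E:dual} gives
\begin{equation}\label{E:group}
\sum_{i\in I}c_i(v\cdot\nabla)^k\rho_i=0,\qquad0\le k\le m-l.
\end{equation}

Consider the vectors $R_k=((v\cdot\nabla)^k\rho_i)_{i\in I}$ over $\R(x)$. If one of them lies in the span of its predecessors, differentiation shows that all later ones lie in that span too. Hence all $R_k$ are spanned by $R_0,\dots,R_{|I|-1}$. Since $|I|-1\le n-l\le m-l$, equation \eqref{E:group} also holds for $k=m$. Summing over the groups contradicts \eqref{E:dual} with $\gamma=0$.
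\end{proof}

Choose $\omega^0\in U'$ to be a Lebesgue point of all $v_i$ and all coefficients of the $\rho_i$. Let $\nu(\omega)$ be the largest modulus of a coefficient of $\sigma(\omega,\cdot)-\sigma(\omega^0,\cdot)$. For the amplitude of Lemma~\ref{L:frozen},
\[
|\hat g|\le C_M\,\nu(\omega)(1+|\eta|)^{-M}.
\]
For fixed $R$, the region $|\eta|\le R$ contributes to $J_\lambda^2$ at most $C_R$ times the mean of $\nu^2$ over $|\omega-\omega^0|\le CR/\lambda$. This mean tends to zero. The remaining region contributes $O(1/R)$ uniformly in $\lambda$. Thus $J_\lambda\to0$, and \eqref{E:size} and \eqref{E:test} give $s>s_0$.

For transforms of class $C^\alpha$ with $\alpha<1$, we have $\nu\le C(|\eta|/\lambda)^\alpha$. Then $J_\lambda=O(\lambda^{-\alpha})$, so $s\ge s_0+\alpha$. \qed

\subsection{The lower bounds in Theorem \ref{T:table}}

For $\alpha>1$ the amplitude must cancel higher order terms as well. We find it by the dimension count familiar from the proof of the Ore condition for the Weyl algebra.

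\begin{lemma}\label{L:ore}
Let $\sigma(\omega,x)$ be an $n\times n'$ matrix with $n<n'$, polynomial in $x$ with $C^\alpha$ coefficients. There are amplitudes $A_\lambda$ of norm $1$ in a fixed finite dimensional subspace of $C_c^\infty(B;\mathbb C^{n'})$ for which $J_\lambda=O(\lambda^{-\alpha})$. Every limit point $A$ of $A_\lambda$ as $\lambda\to\infty$ satisfies $\sigma(\omega^0,x)A(x)=0$.
\end{lemma}

\begin{proof}
Extend $\sigma$ homogeneously with degree zero in its first argument. Taylor's formula gives
\[
\sigma(\omega^0+\eta/\lambda,x)=\sum_{|\beta|\le\ell}(\eta/\lambda)^\beta\sigma^{(\beta)}(x)+O(|\eta/\lambda|^\alpha),
\]
where the bound applies to the coefficients of the remainder as a polynomial in $x$. By \eqref{E:ghat}, $J_\lambda=O(\lambda^{-\alpha})$ provided that
\[
Z_\lambda A_\lambda\equiv\sum_{|\beta|\le\ell}\lambda^{-|\beta|}(-i\nabla)^\beta(\sigma^{(\beta)}A_\lambda)=0.
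\]

Fix a nonzero $\phi\in C_c^\infty(B)$. Let $V_L$ be the span of the functions $x^\mu\partial^\beta\phi$ with $|\mu|+|\beta|\le L$. With $k=\ell+\deg_x\sigma$, the operator $Z_\lambda$ maps $V_L^{n'}$ into $V_{L+k}^n$. The dimension of $V_L$ is positive and grows at most polynomially in $L$. So $n\dim V_{L+k}<n'\dim V_L$ for some $L$, and then every $Z_\lambda$ has a nontrivial kernel in $V_L^{n'}$. The last assertion follows by letting $\lambda\to\infty$ in $Z_\lambda A_\lambda=0$.
\end{proof}

First apply the lemma with $F=G$. By \eqref{E:test}, for any rank $m$, an $s$-stable family of $n<N$ transforms of class $C^\alpha$ has
\begin{equation}\label{E:anytype}
s\ge\frac{d-1}2+\alpha.
\end{equation}
Now let $m=1$. Together with $s\ge s_0$, this gives the middle entry of the longitudinal row and the last column of the table.

For the remaining entries, choose $\omega^0\in U'$ at which some $\rho_i(\omega^0,\cdot)$ is a nonzero polynomial. If there is no such point, then $J_\lambda=0$ for large $\lambda$ and stability fails. Write $A=(A_0,A')$ with $A'=(A_\gamma)_{|\gamma|=1}$.

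For $n<d$ transversal transforms, apply Lemma~\ref{L:ore} to \eqref{E:pott}. A limit point satisfies $\rho_iA_0+\nabla'\rho_i\cdot A'=0$ and has norm $1$. Therefore $A^\sharp=A'\ne0$.

For one longitudinal transform, apply the lemma to \eqref{E:potl}, with $A'$ restricted to multiples of $v'(\omega^0)$. The matrix then has one row and two columns. A limit point satisfies $(v\cdot\nabla\rho)A_0+\rho\,v'\cdot A'=0$, so $A^\sharp=A_0\ne0$.

In both cases $\|F\|\ge c\lambda$ along a subsequence, by \eqref{E:size}. Then \eqref{E:test} gives $s\ge s_0+\alpha$. Theorem~\ref{T:table} is proved. \qed

\subsection{Proof of Theorem \ref{T:smooth}}

(a) Instability follows from \eqref{E:anytype}, since $\alpha$ is arbitrary. For non-uniqueness we use the counting argument for underdetermined systems of Gromov \cite[Section 2.3.8]{Gromov}.

Let $\Gamma$ be the open cone over $U'$, and seek $\hat F\in C_c^\infty(\Gamma)$. The Fourier transform in $p$ of $\mathcal R_{\rho_i,v_i}F$ is $[\rho_i(\omega,i\nabla)\hat F](r\omega;v_i)$. It vanishes for $r\le0$ and $\omega\in U$. So the data vanish exactly when $Z\hat F=0$, where $Z$ is an $n\times N$ differential operator of some order $k$ with smooth coefficients on $\Gamma$.

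Let $Z^t$ be the formal transpose of $Z$. Seek a row $W$ of $N$ differential operators of order at most $L$ with $WZ^t=0$. The coefficients of $W$ are not differentiated in this equation. It is therefore a homogeneous linear algebraic system, depending smoothly on the point of $\Gamma$, with $N\binom{L+d}{d}$ unknowns and $n\binom{L+k+d}{d}$ equations. For large $L$ there are more unknowns than equations. Near a point where its rank is maximal, the system has a smooth nonzero solution. There $ZW^t=0$ and $W^t\ne0$. Take $\hat F=W^t\phi$, with a test function $\phi$ supported near that point such that $W^t\phi\ne0$.

(b) Take $u(y)=\zeta^0+\eps(e^{y_1},e^{y_1^2},\dots,e^{y_1^q})$ with $\eps>0$. In the longitudinal case, choose $\zeta^0$ and $\eps$ so that $z\ne0$ on $\overline Y$. The components of $u$ are algebraically independent over the rational functions of $y$. Indeed, a relation on $Y$ would extend analytically to $\R^{d-1}$, and the ratio of two distinct monomials in these exponentials grows or decays at least exponentially as $y_1\to+\infty$.

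Suppose $F$ has compact support and $H[u]=0$. By \eqref{E:coef}, each moment $\int p^jH\,dp$ is a polynomial in $\zeta$ with coefficients rational in $y$. It vanishes at $\zeta=u(y)$, hence identically. Since $H$ has compact support in $p$, we get $H=0$. As in Section~\ref{S:rec}, \eqref{E:local} then gives $F=0$. \qed

\section{Consequences for magnetoacoustoelectric tomography}\label{S:MAET}

In the rotating scheme of \cite[Section 5]{KMS}, the unknown is a compactly supported vector field $\mathfrak C$ in $\R^3$, built from the curls of the lead currents. A plane wave with direction $\omega$, and electrodes oriented along a unit vector $\theta\perp\omega$, produce the longitudinal transform of $\mathfrak C$ in the direction $\theta$. Modulating the wave linearly along its front inserts a linear weight. The reconstruction in \cite{KMS} needs three measurements and two electrode orientations for each $\omega$.

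Assume that $\mathfrak C$ is smooth, and take $\theta=v/|v|$ for an $\alpha$-rough control with $\alpha<1$. By Theorem~\ref{T:stab}, one electrode orientation and two measurements for each $\omega$ then give the stability exponent $s_0=2$. No finite family of longitudinal transforms \eqref{E:general} does better. The single wave $(a_0+v\cdot x)\delta(t-\omega\cdot x)$ for each $\omega$ gives the exponent $2+\alpha$. The scalar Radon transform in $\R^3$ has exponent $1$, so the extra derivative behind the noise sensitivity observed in \cite[Section 6]{KMS} cannot be removed by any choice of polynomial weights.

These statements count measurements per hyperplane. The reconstruction uses the variation of the control between nearby directions, so it calls for finer angular sampling, and we do not claim that it reduces the total number of samples. The constant in Lemma~\ref{L:cube} comes from compactness, and we have not tested the method numerically.

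\section*{Appendix}

Here we prove Theorem~\ref{T:generic}.

\begin{proof}
On a ball of radius $\delta$, a function $h\in C^\alpha$ is within $C\|h\|_{C^\alpha}\delta^\alpha$ of its Taylor polynomial of degree $\ell$. So \eqref{E:rough} persists, with $c/2$ in place of $c$, under small perturbations. This proves openness.

For density, let $\psi$ be a real, compactly supported orthonormal wavelet of class $C^{\ell+1}$ on $\R^{d-1}$. Put $\psi_{j,k}(y)=\psi(2^jy-k)$ for $j\ge0$ and $k\in\mathbb Z^{d-1}$. We use the following standard facts \cite[Chapters 3 and 6]{Meyer}. The functions $2^{j(d-1)/2}\psi_{j,k}$ are orthonormal, they are orthogonal to polynomials of degree at most $\ell$, and
\begin{equation}\label{E:wave}
\Big\|\sum_{j,k}2^{-j\alpha}t_{j,k}\psi_{j,k}\Big\|_{C^\alpha}\le C\sup_{j,k}|t_{j,k}|.
\end{equation}

Given $u\in C^\alpha$ and $\eps>0$, put $t_{j,k}(u)=2^{j(\alpha+d-1)}\int u\,\psi_{j,k}\,dy\in\R^q$. Split $\mathbb Z^{d-1}$ into strings of $q$ consecutive points in the first coordinate direction. For each $j$ and each string, the vectors $t_{j,k}(u)$ are the columns of a $q\times q$ matrix $M$. Write its polar decomposition as $M=O|M|$, with $O$ orthogonal. All singular values of $M+\eps O$ are at least $\eps$. Let $o_{j,k}$ be the column of $O$ corresponding to $k$, and set
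\[
\tilde u=u+\eps\sum_{j,k}2^{-j\alpha}o_{j,k}\psi_{j,k}.
\]
By \eqref{E:wave}, $\|\tilde u-u\|_{C^\alpha}\le C\eps$.

Every ball $B'$ of radius $\delta\le1$ contains the supports of a whole string of wavelets at some level $j$ with $2^{-j}\ge c\delta$. For each unit vector $e$, some $k$ in this string has $|e\cdot t_{j,k}(\tilde u)|\ge\eps/\sqrt q$. On the other hand, for every polynomial $P$ of degree at most $\ell$,
\[
|e\cdot t_{j,k}(\tilde u)|\le C2^{j\alpha}\sup_{B'}|e\cdot\tilde u-P|.
\]
Thus $\tilde u$ satisfies \eqref{E:rough}.
\end{proof}

If $u$ is constant, one may take every $O$ to be the identity matrix. This gives explicit $\alpha$-rough controls arbitrarily close to any constant.

\end{document}
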